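# Critical fluctuations and Liouvillian gap of the open Dicke model

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ensemble of $N$ two-level atoms is coupled to one mode of a leaking cavity, and the resulting Lindblad equation is studied as $N\to\infty$. In a window of width $N^{-1/2}$ around the superradiant threshold, a space-time scaling reduces the quantum dynamics to a 1-dimensional diffusion in a quartic potential, and trace distances converge to total variation distances. This gives the non-Gaussian limit of the stationary state, the limit of each low-lying Liouvillian eigenvalue, and the mixing profile. In particular the photon number and the inverse gap are asymptotic to constant multiples of $\sqrt N$. The stationary photon number is also determined on both sides of the threshold.

**Keywords** Dicke model, dissipative phase transition, critical fluctuations, spectral gap.

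**MSC** 81S22, 82C10, 82C27, 60F99.

## 1 Introduction

Driven quantum systems that lose energy to their surroundings can undergo phase transitions in their stationary state. The standard example is the Dicke model, in which $N$ atoms interact with one mode of light. Its equilibrium transition to a superradiant phase was proved by Hepp and Lieb [12]. The open version, with photon loss, was proposed in [10] and realized with cold atoms in [4]; see [15] for a review. Here no free energy or explicit stationary state is available, and the transition has to be extracted from the dynamics.

What happens at the threshold when $N$ is large but finite? The linearized theory gives an infinite photon number there [18, 19]. A Hartree–Fock–Bogoliubov computation [16] suggested a growth like $N^{0.41}$. Dalla Torre, Diehl, Lukin, Sachdev and Strack [8] predicted instead $N^{1/2}$, arguing by Keldysh field theory that the cavity behaves as a classical damped nonlinear oscillator at an effective temperature. Li and Wang [20] recently supported this picture, and a Liouvillian gap of order $N^{-1/2}$, by power counting and numerics.

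The rigorous results concern bounded time intervals: the mean-field equations are justified in [17, 6], and the Gaussian fluctuations around them are described in [5]. They do not control the stationary state or the spectrum, and we know of no earlier proof of the predictions above. For comparison, for the detailed-balance dynamics of the mean-field Heisenberg model, the critical gap is located in [3] only between the orders $N^{-1}$ and $N^{-1/2}$.

In this paper these predictions are proved, with exact constants, for the model with cavity loss and maximal total spin. Convergence of the low-lying spectrum and of the mixing profile is obtained as well. It is also proved that the transition takes place when time is sent to infinity before $N$.

The proof separates one slow variable from three fast ones. The scaling, the collapse of the stable directions and the identification of the limit through a martingale problem follow the classical theory of critical fluctuations: see [9, 7] for mean-field systems and [1] for small-noise equations at a bifurcation. Two further difficulties arise here. The phase space generator has an indefinite diffusion matrix, so escape from the inverted atomic state has no direct probabilistic proof. Moreover, a lower bound on the gap requires excluding slowly decaying coherences, which the law of the order parameter does not detect.

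Section 2 states the results. Section 3 contains the phase space equation and the a priori bounds, Section 4 the reduction to the slow variable, and Section 5 the limit of that variable. The main theorems are proved in Sections 6 and 7. An algebraic computation is left to the Appendix.

### 1.1 Notation

Throughout, $\epsilon=N^{-1/4}$. The trace norm is $\|\cdot\|_1$, and $\|m\|_{TV}$ is the total mass of $|m|$. The letters $c,C$ denote positive constants independent of $N$, and $F\asymp F'$ means $cF\le F'\le CF$. All estimates are meant for $N$ large enough.

## 2 The model and main result

Let $\mathcal F$ be the Fock space of one mode, with annihilation operator $a=(\hat q+i\hat p)/\sqrt2$. Let $S_x,S_y,S_z$ be the spin $N/2$ matrices and $\hat n=S_z+N/2$. For $\omega,\omega_0,\kappa,g>0$, consider on $\mathcal H_N=\mathcal F\otimes\mathbb C^{N+1}$
$$
L\rho=-i[H,\rho]+\kappa\big(2a\rho a^*-\{a^*a,\rho\}\big),\qquad
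H=\omega a^*a+\omega_0\hat n+\frac{2g}{\sqrt N}(a+a^*)S_x .
$$
For $\omega_0=0$ the evolution is explicitly solvable in an eigenbasis of $S_x$, and $\omega_0\hat n$ is a bounded perturbation commuting with $a^*a$. Thus $e^{tL}$ is a completely positive, trace preserving semigroup. It preserves the operators with Schwartz kernel and is differentiable on them. Set
$$
\alpha=\frac\kappa\omega,\quad \Omega=\frac{\omega^2+\kappa^2}{\omega},\quad
\theta=\sqrt{\frac{\omega_0}{\Omega}},\quad \nu=\frac{\Omega}{8\alpha},\quad
\lambda_c=2g_c=\Omega\theta=\frac{\omega_0}\theta .
$$
Except in Theorem 2.2 and its proof, the following is assumed.

**(H)** $g=g_c\big(1+\mu N^{-1/2}+o(N^{-1/2})\big)$ for some $\mu\in\mathbb R$.

### 2.1 Heuristic for the slow variable

The classical phase space is $\mathbb R^2\times S^2\ni(q,p,s)$. Put $J=N/2+1$, $\lambda=2g\sqrt{1+2/N}$ and
$$
r=p-\alpha q,\quad u=\sqrt J s_x,\quad v=-\sqrt J s_y,\quad \sigma=-s_z,\quad n=J(1-\sigma).
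$$
Then
$$
u^2+v^2=n(1+\sigma)=2n-n^2/J. \tag{2.1}
$$
The mean-field vector field $\mathcal D$ is
$$
\dot q=\omega r,\quad \dot r=-\Omega q-2\kappa r-\lambda u,\quad
\dot u=\omega_0v,\quad \dot v=-\omega_0u-\lambda\sigma q,\quad \dot n=-\lambda qv. \tag{2.2}
$$
Define
$$
z=(q,r,u,v),\quad w=q+\theta u,\quad y=(r,w,v),\quad
\xi=q+\frac{r-v/\theta}{2\alpha},\quad X=\epsilon\xi .
$$
When $\lambda=\lambda_c$ and $\sigma$ is frozen at $1$, the variable $y$ solves
$$
\dot r=-\Omega w-2\kappa r,\qquad \dot w=\omega r+\theta\omega_0v,\qquad \dot v=-\lambda_cw. \tag{2.3}
$$
The characteristic polynomial is $x^3+2\kappa x^2+(\omega\Omega+\omega_0^2)x+2\kappa\omega_0^2$, so (2.3) is exponentially stable by the Routh–Hurwitz criterion. For $\xi$, equation (2.2) gives exactly
$$
\dot\xi=\frac1{2\alpha}\Big[(\lambda-\lambda_c)\Big(\frac q\theta-u\Big)-\frac{\lambda nq}{\theta J}\Big]. \tag{2.4}
$$
If $X$ and $y$ are of order one and $\sigma>0$, then $\epsilon q\approx X$, $\epsilon u\approx-X/\theta$ and $n/J\approx\epsilon^2X^2/\theta^2$. Hence
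$$
\epsilon^{-2}\dot X\approx-\nu\Psi'(X),\qquad \Psi(x)=\frac{x^4}{\theta^2}-4\mu x^2 .
$$
The vacuum noise adds variance to $\xi$ at rate $2\nu$. On the time scale $\sqrt N$ one therefore expects, as in [8, 20],
$$
dX=-\nu\Psi'(X)\,dt+\sqrt{2\nu}\,dB_t. \tag{2.5}
$$

### 2.2 Main result

Let $\bar P_t$ be the semigroup of (2.5), $\bar{\mathcal G}$ its generator and $\pi\propto e^{-\Psi}dx$ its invariant law. On $L^2(\pi)$ the Sturm–Liouville operator $-\bar{\mathcal G}$ has simple eigenvalues $0=\gamma_0<\gamma_1<\cdots$, with eigenfunctions $\psi_k$. For $t>0$, $\bar P_t$ has a bounded transition density with respect to $\pi$ (ultracontractivity, [13]). In particular the $\psi_k$ are bounded.

Define
$$
P_t=e^{t\sqrt NL},\qquad \hat W=1+\epsilon^2(a^*a+\hat n),\qquad \|\rho\|_*=\|\hat W\rho\hat W\|_1 .
$$
Eigenvalues of $L$ are taken in the Banach space $\mathcal B_N=\{\|\rho\|_*<\infty\}$, which contains all states whose photon number has a second moment. Some weight is necessary, since on the whole trace class even the damped cavity alone has no gap.

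**Theorem 2.1.** *Assume (H). For large $N$ there is a unique stationary state $\rho_N^{\rm st}$, and the following hold.*

*(i) The laws of $N^{-1/4}\hat q$ and $N^{-1/2}a^*a$ in $\rho^{\rm st}_N$ converge, with all moments, to the laws of $x$ and $\Omega x^2/(2\omega)$ under $\pi$.*

*(ii) Let $\gamma_K<\gamma<\gamma_{K+1}$. For large $N$ the operator $\sqrt NL$ has simple real eigenvalues $-\gamma_{k,N}\to-\gamma_k$, $0\le k\le K$, whose eigenprojections $\Pi_{k,N}$ satisfy*
$$
\Big\|P_t\rho-\sum_{k\le K}e^{-\gamma_{k,N}t}\,\Pi_{k,N}\rho\Big\|_*\le Ce^{-\gamma t}\|\rho\|_*,\qquad t\ge0 .
$$
*In particular the gap of $L$ is $(\gamma_1+o(1))N^{-1/2}$.*

*(iii) For every $t>0$, with the supremum over all states such that $\operatorname{tr}\rho\,a^*a\le N$,*
$$
\sup_\rho\|P_t\rho-\rho_N^{\rm st}\|_1\longrightarrow d(t):=\sup_x\|\delta_x\bar P_t-\pi\|_{TV}.
$$

**Theorem 2.2.** *Fix $g>0$ and let $\rho_N$ be any stationary states. As $N\to\infty$,*
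$$
\operatorname{tr}\rho_N\,a^*a\ \sim\
\begin{cases}
\dfrac{\Omega}{8\omega}\,\dfrac{g^2}{g_c^2-g^2}, & g<g_c,\\[3mm]
\dfrac{g_c}{\omega}\,\dfrac{\Gamma(3/4)}{\Gamma(1/4)}\,\sqrt N, & g=g_c,\\[3mm]
\dfrac{g^2}{\omega^2+\kappa^2}\Big(1-\dfrac{g_c^4}{g^4}\Big)N, & g>g_c .
\end{cases}
$$

The first and third values are the predictions of the linearized and mean-field theories [10, 18, 19].

The proof of Theorem 2.1 has three parts. A Lyapunov function confines the system to the critical scale. Then every observable is replaced by a function of $X$. Finally the law of $X$ is shown to follow (2.5) and to be regular enough to pass from weak convergence to convergence of norms.

## 3 Phase space form of the rescaled process

Let $\Pi_{q,p}$ be the bosonic coherent projection and $\Pi_s$ the projection on the top eigenvector of $s\cdot S$. Set
$$
T(F)=(N+1)\int F(q,p,s)\,\Pi_{q,p}\otimes\Pi_s\,\frac{dq\,dp}{2\pi}\frac{ds}{4\pi},\qquad
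\langle F\rangle_\rho=\operatorname{tr}\rho\,T(F).
$$
The map $T$ is positive and unital, and $\langle\cdot\rangle_\rho$ is integration against the Husimi measure of $\rho$. One has $T(q)=\hat q$, $T(p)=\hat p$, $T(u)=\hat u:=S_x/\sqrt J$ and $T(v)=\hat v:=-S_y/\sqrt J$. Gamma and Beta integrals give
$$
T\Big(\frac{(q^2+p^2)^k}{2^k}\Big)=\prod_{l=1}^k(a^*a+l),\qquad
T(n^k)=\prod_{l=1}^k\frac{(N+2)(\hat n+l)}{N+1+l}. \tag{3.1}
$$

On the sphere let $\mathsf d_1=J^{-1/2}\nabla s_x\cdot\nabla$ and $\mathsf d_2=-J^{-1/2}(e_x\times s)\cdot\nabla$, so that
$$
\mathsf d_1(u,v,n)=(1-u^2/J,\,-uv/J,\,\sigma u),\qquad \mathsf d_2(u,v,n)=(0,\sigma,v).
$$
For the closed model, the next identity is due to Altland and Haake [2].

**Lemma 3.1.** *If $F$ is smooth with derivatives of polynomial growth, then $L^*T(F)=T(\mathcal GF)$, where, in the coordinates $(q,p,s)$,*
$$
\mathcal G=\mathcal D+\kappa(\partial_q^2+\partial_p^2)+\frac\lambda2(\partial_p\mathsf d_1+\partial_q\mathsf d_2).
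$$

*Proof.* The free Hamiltonians rotate the coherent states, and the damping gives the usual term $\kappa(\partial_q^2+\partial_p^2-q\partial_q-p\partial_p)$. For the coupling $\lambda\hat q\hat u$ use
$$
\begin{aligned}
i[\hat q,T(F)]&=-T(\partial_pF), & \tfrac12\{\hat q,T(F)\}&=T(qF-\tfrac12\partial_qF),\\
i[\hat u,T(F)]&=-T(\mathsf d_2F), & \tfrac12\{\hat u,T(F)\}&=T(uF-\tfrac12\mathsf d_1F).
\end{aligned}
$$
The commutators express covariance, and the first anticommutator is standard. The second follows by integration by parts from $\{S_x,\Pi_s\}=Ns_x\Pi_s+\nabla s_x\cdot\nabla\Pi_s$, which is immediate for $N=1$ and extends to tensor powers by the Leibniz rule. Since $\hat q$ and $\hat u$ commute, $[\hat q\hat u,\cdot]=\frac12[\hat q,\{\hat u,\cdot\}]+\frac12\{\hat q,[\hat u,\cdot]\}$. This gives the remaining terms. ∎

The chain rule reads $\mathcal G\phi(F)=\phi'(F)\mathcal GF+\phi''(F)\,\mathcal C(F)$, with
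$$
\mathcal C(F)=\kappa\big((\partial_qF)^2+(\partial_pF)^2\big)+\frac\lambda2\big(\partial_pF\,\mathsf d_1F+\partial_qF\,\mathsf d_2F\big).
$$
This form has no sign, but $|\mathcal C(F)|\le C|\partial F|^2$, where $\partial=(\partial_q,\partial_p,\mathsf d_1,\mathsf d_2)$.

Freezing the coefficients at the poles $\sigma=\pm1$, and replacing $\lambda$ by its limit, gives operators on $\mathbb R^4$:
$$
\mathcal G_\pm=\mathcal D_\pm+\kappa(\partial_q^2+\partial_p^2)+\frac\lambda2(\partial_p\partial_u\pm\partial_q\partial_v).
$$
Here $\mathcal D_\pm$ is the linear field given by the first four equations of (2.2) with $\sigma=\pm1$. It is shown in the Appendix that there is a quadratic form $Q_0(z)$ with
$$
\mathcal G_-Q_0=v^2+c_0,\qquad c_0>0. \tag{3.2}
$$

**Proposition 3.2.** *There is a smooth function $f\ge1$, with $f\asymp1+\epsilon^2(q^2+p^2+n)$, such that for every integer $k\ge1$*
$$
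\epsilon^{-2}\mathcal Gf^k\le C_k-cf^k\min(f,\epsilon^{-1}).
$$

*Proof. STEP 1: a modified energy.* As in hypocoercivity estimates [21], small cross terms are added to an energy. In this step a dot denotes the derivative along (2.2) with $\lambda=\lambda_c$. By (2.1),
$$
E:=\frac\omega2r^2+\frac\Omega2q^2+\lambda_cqu+\omega_0n=\frac\omega2r^2+\frac\Omega2w^2+\frac{\omega_0}2\Big(v^2+\frac{n^2}J\Big).
$$
Let $I=qr+\alpha q^2+uv$ and $h=\big((1-\sigma)(q^2+u^2)\big)^{1/2}$. Then
$$
\begin{aligned}
\dot E&=-2\kappa\omega r^2,\\
(wr)^{\cdot}&=-\Omega w^2+r(\omega r+\theta\omega_0v-2\kappa w),\\
(-wv)^{\cdot}&=-\theta\omega_0v^2-\omega rv+\lambda_cw^2-\lambda_c(1-\sigma)qw,\\
\dot I&=\omega r^2+\omega_0v^2-\tfrac{1+\sigma}2\Omega w^2-\tfrac{1-\sigma}2(\Omega q^2+\omega_0u^2).
\end{aligned}
$$
For $V=E+\delta^3wr-\delta^5wv+\delta^6I$ it follows, with constants independent of $\delta\le1$, that
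$$
\dot V\le-c(r^2+\delta^3w^2+\delta^5v^2+\delta^6h^2)+C\big(\delta^3|r||y|+\delta^5w^2+\delta^5|wh|+\delta^6v^2\big). \tag{3.3}
$$
The second bracket is at most $C\delta^{1/2}$ times the first. Also
$$
V\ge c(|y|^2+n^2/J)+\alpha\delta^6q^2-C\delta^3|y|^2-C\delta^6|q||y|.
$$
Fixing $\delta$ small and using (2.1), we get $V\asymp q^2+p^2+n$ and $\dot V\le-cD$, where $D=|y|^2+h^2$.

The second order part of $\mathcal GV$ is bounded, and replacing $\lambda_c$ by $\lambda$ costs $C\epsilon^2|z|^2$. Since $u^4\le2Jh^2$ by (2.1),
$$
\epsilon^2|z|^2\le C(\epsilon^2|y|^2+h). \tag{3.4}
$$
Therefore
$$
\mathcal GV\le C-cD,\qquad|\partial V|\le C|z|. \tag{3.5}
$$

*STEP 2: escape from the inverted state.* The function $D$ vanishes at $z=0$, $\sigma=-1$, so a correction is needed there. Let $O_\eta=\{\sigma<0,\ |z|^2\le\eta J\}$ with $\eta<1/2$. On $\{\sigma<0\}$ one has $D\ge c|z|^2$ and $2J-n=J(1+\sigma)\le|z|^2$. Hence (3.2) gives, on $O_{2\eta}$,
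$$
\mathcal GQ_0\ge c_0-C(\eta+\epsilon^2)(1+|z|^2).
$$
Put $Q=Q_0-\eta_1(V-2\omega_0J)$. Choose first $\eta_1$ and then $\eta$ small. By (3.5), on $O_{2\eta}$,
$$
\mathcal GQ\ge c(1+|z|^2),\qquad|Q|\le C|z|^2,\qquad|\partial Q|\le C|z|.
$$
Let $A=\phi(Q)$ with $\phi(x)=\operatorname{arsinh}(x/K_0)$, so that $|\phi''|\le\phi'/K_0$. For a large fixed $K_0$ the chain rule gives, on $O_{2\eta}$,
$$
\mathcal GA\ge c\Lambda,\qquad|\partial A|^2\le C\Lambda,\qquad|A|\le C\log N,
$$
where $\Lambda:=\phi'(Q)(1+|z|^2)\ge c$.

On $\{\sigma<0\}$ take a smooth function $0\le\chi\le1$ of $|z|^2/J$, equal to $1$ on $O_\eta$ and supported in $O_{2\eta}$, and extend it by zero. Then $|\mathcal G\chi|\le C$ and $|\partial\chi|\le CJ^{-1/2}$, so
$$
\mathcal G(\chi A)\ge c\chi\Lambda-C(\log N)\mathbf 1_{O_{2\eta}\setminus O_\eta}.
$$

*STEP 3: conclusion.* Define
$$
f=1+\epsilon^2V-\epsilon^{-1}\chi A,\qquad \tilde D=D+\epsilon^{-3}\chi\Lambda .
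$$
On $O_{2\eta}$ one has $\epsilon^2V\asymp\epsilon^{-2}\gg\epsilon^{-1}\log N$, so $f$ has the stated size. On $O_{2\eta}\setminus O_\eta$ one has $D\ge c\epsilon^{-4}\gg\epsilon^{-3}\log N$. Therefore
$$
\epsilon^{-2}\mathcal Gf\le C-c\tilde D,\qquad
\epsilon^{-2}|\mathcal C(f)|\le C(f+\epsilon^{-4}\chi\Lambda)\le Cf(1+\epsilon\tilde D).
$$
By the chain rule, $\epsilon^{-2}\mathcal Gf^k\le f^{k-1}(C_k-c\tilde D)$. It remains to check that $f\min(f,\epsilon^{-1})\le C(1+\tilde D)$.

- If $\sigma\ge0$, then $n\le|z|^2$, and $f\le C(1+h+\epsilon^2|y|^2)$ by (3.4).
- If $\sigma<0$ and $|z|^2>\eta J$, then $f\le C\epsilon^2D$.
- On $O_\eta$ one has $\epsilon^{-1}f\le C\epsilon^{-3}\le C\tilde D$.

The inequality follows in each case. ∎

By (3.1), $T(f^k)\asymp\hat W^k$. Write $\langle\cdot\rangle_t$ for $\langle\cdot\rangle_{P_t\rho}$.

**Proposition 3.3.** *For $\rho\ge0$ and $t>0$,*
$$
\langle f^k\rangle_t\le C_k\langle f^k\rangle_0,\qquad
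\langle f^k\rangle_t\le C_k(1+t^{-k})\operatorname{tr}\rho+e^{-ct/\epsilon}\langle f^k\rangle_0, \tag{3.6}
$$
$$
\langle|y|^2\rangle_t\le C\big(1+\epsilon^{-2}e^{-ct/\epsilon^2}\big)\langle f^2\rangle_0. \tag{3.7}
$$
*For every $\rho\in\mathcal B_N$,*
$$
\|P_t\rho\|_*\le C\|\rho\|_*,\qquad\|P_1\rho\|_*\le C\|\rho\|_1+C\epsilon\|\rho\|_*. \tag{3.8}
$$

*Proof.* By truncation of the photon number and Fatou's lemma, it suffices to prove (3.6) and (3.7) for a state with Schwartz kernel. Let $m(t)=\langle f^k\rangle_t$. The set $\{f^k\ge m/2\}$ carries at least half of this expectation. Proposition 3.2 thus gives
$$
m'\le-cm\min(m^{1/k},\epsilon^{-1})\quad\text{whenever }m\ge C_k .
$$
This proves the first bound. If $m\ge\epsilon^{-k}$ on $[0,t/2]$, then $m$ decays there at rate $c/\epsilon$. Otherwise $m\le\epsilon^{-k}$ on $[t/2,t]$, and $m'\le-cm^{1+1/k}$ there as long as $m\ge C_k$. The second bound follows in both cases.

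Let $Y(y)$ be a positive definite quadratic Lyapunov function for (2.3). The vector $\mathcal Dy$ differs from (2.3) by $O(\epsilon^2|z|+(1-\sigma)|q|)$. This is $O(f)$, since $(1-\sigma)^2q^2\le2nq^2/J$. Hence $\mathcal GY\le-cY+Cf^2$. As $Y\le C\epsilon^{-2}f$, (3.7) follows.

For $\rho\ge0$, (3.6) gives
$$
\|P_t\rho\|_*\le C\operatorname{tr}\hat W^2\rho,\qquad\|P_1\rho\|_*\le C\operatorname{tr}(1+\epsilon\hat W)^2\rho .
$$
For general $\rho$, split $\hat W\rho\hat W$, respectively $(1+\epsilon\hat W)\rho(1+\epsilon\hat W)$, into the positive and negative parts of its real and imaginary parts. The trace norm of the latter operator is at most $\|\rho\|_1+3\epsilon\|\rho\|_*$, which gives (3.8). ∎

## 4 Reduction principle

This section shows that, after a long but fixed unscaled time $\tau$, an arbitrary bounded observable is close to a function of $\xi$. Call $\varphi:\mathbb R\to\mathbb C$ *$\tau$-regular* if all its derivatives are bounded, $|\varphi|\le1$ and $|\varphi'|\le C\tau^{-1/2}$. Constants written $C$ do not depend on $\tau$.

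**Theorem 4.1.** *For all large $\tau$, to every operator $B$ on $\mathcal H_N$ with $\|B\|\le1$ one can associate a $\tau$-regular function $\varphi_B$ such that*
$$
\limsup_{N\to\infty}\ \sup_{B,\rho}\ \big|\operatorname{tr}(Be^{\tau L}\rho)-\langle\varphi_B(\xi)\rangle_\rho\big|\le C\tau^{-1/2},
$$
*where $\rho\ge0$ ranges over the operators with $\langle f^2+|y|^2\rangle_\rho\le1$.*

The proof is a comparison with the linear model. Embed $\mathcal H_N$ in $\mathcal F\otimes\mathcal F$ as the subspace $\{b^*b\le N\}$, where $b=(\hat u_0+i\hat v_0)/\sqrt2$ is the second annihilation operator. The Holstein–Primakoff formulas are
$$
\hat n=b^*b,\qquad\hat u+i\hat v=\sqrt2\Big(1-\frac{\hat n+2}{N+2}\Big)_+^{1/2}b. \tag{4.1}
$$
They extend $H$, and the expression for $L$, to $\mathcal F\otimes\mathcal F$. The projection on $\mathcal H_N$ commutes with $H$ and $a$.

Let $L_0$ be the generator with Hamiltonian $H_0=\omega a^*a+\omega_0\hat n+\lambda_c\hat q\hat u_0$. Let $T_0$ be the analogue of $T$ for two bosonic modes. The proof of Lemma 3.1 gives $L_0^*T_0=T_0\mathcal G_+$. Finally set
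$$
Z=(\hat p-\alpha\hat q,\ \hat q+\theta\hat u_0,\ \hat v_0,\ \epsilon\hat q),\qquad\mathcal N=1+\sum_iZ_i^2 .
$$

**Lemma 4.2.** *For all large $\tau$ and every $B$ on $\mathcal F\otimes\mathcal F$ with $\|B\|\le1$, there is a $\tau$-regular $\varphi_B$ such that, for all $\rho\ge0$,*
$$
\big|\operatorname{tr}(Be^{\tau L_0}\rho)-\operatorname{tr}\rho\,T_0(\varphi_B(q))\big|\le C\tau^{-1/2}\operatorname{tr}\rho\,\mathcal N .
$$

### 4.1 Proof of Lemma 4.2

Use the coordinates $\zeta=(q,p,u,v)$, and let $i\mathbb J$ be the commutator matrix of $\hat\zeta=(\hat q,\hat p,\hat u_0,\hat v_0)$. Let $M$ be the matrix of $\mathcal D_+$. Put $\mathbf e=(1,\alpha,-1/\theta,0)^{\mathsf T}$ and $\mathbf c=(1,-i,0,0)^{\mathsf T}$. By (2.3) and (2.4), $M\mathbf e=0$ and $e^{\tau M}\zeta\to\xi(\zeta)\mathbf e$ exponentially fast. Define
$$
K_\tau=\kappa\int_0^\tau e^{tM}\mathbf c\mathbf c^*e^{tM^{\mathsf T}}dt .
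$$
The linear dynamics is explicit:
$$
e^{\tau L_0^*}e^{ik\cdot\hat\zeta}=\exp\Big(ik\cdot e^{\tau M}\hat\zeta-\tfrac12k\cdot(\operatorname{Re}K_\tau)k\Big),\qquad k\in\mathbb R^4. \tag{4.2}
$$
Since $M\mathbb J+\mathbb JM^{\mathsf T}=-2\kappa\operatorname{Im}\mathbf c\mathbf c^*$, and the limit of $e^{\tau M}$ has rank one,
$$
\operatorname{Im}K_\tau=\tfrac12\big(\mathbb J-e^{\tau M}\mathbb Je^{\tau M^{\mathsf T}}\big)\to\tfrac12\mathbb J .
$$

In terms of the coordinate vectors,
$$
M\mathbf c=-(\kappa+i\omega)\mathbf c-\lambda_ce_v,\qquad Me_v=\omega_0e_u,\qquad Me_u=-\lambda_ce_p-\omega_0e_v .
$$
So $\mathbf c$ is cyclic for $M$, and $K_\tau\ge K_1>0$ for $\tau\ge1$. Also $K_\tau=\kappa\tau|\xi(\mathbf c)|^2\mathbf e\mathbf e^{\mathsf T}+O(1)$ with $\xi(\mathbf c)\ne0$. A convex combination of these two bounds gives $K_\tau\ge c(\mathrm{Id}+\tau\mathbf e\mathbf e^{\mathsf T})$. Hence, for large $\tau$ and a smaller $c$, the matrix $\Sigma=\operatorname{Re}K_\tau-\frac12e^{\tau M}e^{\tau M^{\mathsf T}}$ satisfies
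$$
\Sigma+\tfrac i2\mathbb J\ge\Xi:=c(\mathrm{Id}+\tau\mathbf e\mathbf e^{\mathsf T}).
$$
Thus $\Sigma-\Xi$ obeys the uncertainty relation and is the covariance of a Gaussian state. The Gaussian state $\mathfrak g_\zeta$ with mean $\zeta$ and covariance $\Sigma$ is a mixture of its displacements, with a Gaussian weight of covariance $\Xi$. Consequently $F_B(\zeta)=\operatorname{tr}B\mathfrak g_\zeta$ is the convolution of this weight with a function bounded by $1$. All its derivatives are bounded, and
$$
|F_B|\le1,\qquad|\nabla F_B|\le C,\qquad|\mathbf e\cdot\nabla F_B|\le C\tau^{-1/2}.
$$

Comparing characteristic functions with (4.2) shows that $e^{\tau L_0}\rho$ is the integral of $\mathfrak g_{e^{\tau M}\zeta}$ against the bosonic Husimi measure of $\rho$. Set $\varphi_B(x)=F_B(x\mathbf e)$. The vector $\zeta-q\mathbf e$ is a linear function of $y$, so
$$
e^{\tau M}\zeta=(q+O(|y|))\mathbf e+O(e^{-c\tau}|y|).
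$$
Therefore $|F_B(e^{\tau M}\zeta)-\varphi_B(q)|\le C\tau^{-1/2}|y|$. The lemma follows from $T_0(|y|)\le C\mathcal N$. ∎

### 4.2 Proof of Theorem 4.1

At the critical scale $H-H_0$ is of order one, so it cannot simply be dropped. Its main part, however, is a function of $\epsilon\hat q$, and this can be moved to the initial state.

*STEP 1: truncation.* By (4.1), for $\psi\in\mathcal H_N$,
$$
\|(\hat u-\hat u_0)\psi\|+\|(\hat v-\hat v_0)\psi\|\le CN^{-1}\|(\hat n+1)^{3/2}\psi\|\le C\|\hat W\psi\| .
$$
Together with $T(F)^2\le T(F^2)$ for real $F$, this gives $\operatorname{tr}\rho\,\mathcal N\le C$. Let $\rho'$ be the compression of $\rho$ to $\{\mathcal N\le R\}$. Then
$$
\|\rho-\rho'\|_1\le CR^{-1/2},\qquad\operatorname{tr}\rho'\mathcal N\le C .
$$
The commutators $[Z_i,Z_l]$ are bounded scalars. After an orthogonal change of the $Z_i$, the operator $\mathcal N-1$ is therefore a sum of two harmonic oscillators with bounded positive frequencies. So $\rho'$ has a Schwartz kernel, and each $Z_i$ maps $\{\mathcal N\le R\}$ into $\{\mathcal N\le R+C\}$ with norm at most $\sqrt R$.

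From now on $R$ and $\tau$ are fixed, and $O(\cdot)$ may depend on them, but not on $\rho$ or $B$. The symbol $\mathcal P$ stands for any polynomial in $Z$ with degree and coefficients $O(1)$. We have just seen that $\operatorname{tr}\rho'\mathcal P=O(1)$.

*STEP 2: the nonlinearity.* Insert in (4.1) the bound $|(1-x)_+^{1/2}-1+x/2|\le x^2$, valid for $x\ge0$. It shows that $H-H_0=\hat q(\lambda\hat u-\lambda_c\hat u_0)$ is a polynomial of degree four in $\epsilon\hat q,\epsilon\hat u_0,\epsilon\hat v_0$ with bounded coefficients, plus a remainder $\mathcal R$ with
$$
\|\mathcal R\psi\|\le C\epsilon^8\|\hat q(\hat n+1)^3\psi\|=\epsilon\|\mathcal P\psi\| .
$$
Substituting $\epsilon\hat u_0=(\epsilon Z_2-Z_4)/\theta$ and $\epsilon\hat v_0=\epsilon Z_3$ gives
$$
H-H_0=G+\epsilon\mathcal P+\mathcal R, \tag{4.3}
$$
where $G$ is a real polynomial in $\epsilon\hat q$ with bounded coefficients.

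*STEP 3: an approximate solution.* For $t\le\tau$ let
$$
\Phi_t=e^{tL_0},\qquad\rho'_t=e^{-itG}\rho'e^{itG},\qquad\tilde\rho_t=\Phi_t\rho_t' .
$$
Conjugation by $e^{itG}$ changes $Z$ by $\epsilon\mathcal P$. By (4.2), $\Phi_t^*$ acts on Weyl symbols by the linear flow followed by a Gaussian convolution. This flow acts on $y$ by (2.3), and $\epsilon\dot q=\epsilon\omega r$. Hence $\Phi_t^*$ preserves the class $\mathcal P$, and
$$
\Phi_t^*G=G+\epsilon\mathcal P,\qquad\Phi_t^*G^2=G^2+\epsilon\mathcal P .
$$
In particular $\operatorname{tr}\rho_t'\mathcal P$ and $\operatorname{tr}\tilde\rho_t\mathcal P$ are $O(1)$.

Let $\mathsf S$ be a Stinespring isometry of $\Phi_t$. The operator $G\Phi_t\rho_t'-\Phi_t(G\rho_t')$ is the partial trace of $((G\otimes1)\mathsf S-\mathsf SG)\rho_t'\mathsf S^*$. By the Cauchy–Schwarz inequality, its squared trace norm is at most
$$
\operatorname{tr}\rho'_t\big[\Phi_t^*G^2-(\Phi_t^*G)G-G\,\Phi_t^*G+G^2\big]=O(\epsilon).
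$$
With (4.3), this shows that
$$
\partial_t\tilde\rho_t-L\tilde\rho_t=i[H-H_0-G,\tilde\rho_t]+i\big([G,\Phi_t\rho_t']-\Phi_t[G,\rho'_t]\big)
$$
has trace norm $O(\sqrt\epsilon)$. Extend $B$ by zero, compress this identity to $\mathcal H_N$ and apply Duhamel's formula. The result is
$$
|\operatorname{tr}(Be^{\tau L}\rho)-\operatorname{tr}B\tilde\rho_\tau|\le CR^{-1/2}+O(\sqrt\epsilon).
$$

Apply Lemma 4.2 to $\rho'_\tau$, for which $\operatorname{tr}\rho_\tau'\mathcal N\le C+O(\epsilon)$. The operator $T_0(\varphi_B(q))$ is a function of $\hat q$. It commutes with $G$ and agrees with $T(\varphi_B(q))$ on $\mathcal H_N$. Hence
$$
|\operatorname{tr}(Be^{\tau L}\rho)-\langle\varphi_B(q)\rangle_\rho|\le C\tau^{-1/2}+CR^{-1/2}+O(\sqrt\epsilon).
$$
Finally $|\varphi_B(q)-\varphi_B(\xi)|\le C\tau^{-1/2}|y|$. Let $N\to\infty$ and then $R\to\infty$. ∎

## 5 1-dimensional equation

Let $\mathcal M\rho$ be the image of the Husimi measure of $\rho$ under $X$. It is a complex measure with $\|\mathcal M\rho\|_{TV}\le\|\rho\|_1$.

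As in Proposition 3.3, any $\rho$ is a combination $\sum_{l=0}^3i^l\rho^{(l)}$ of positive operators with $\|\rho^{(l)}\|_*\le\|\rho\|_*$. Since $X^2\le Cf$, the measures $\mathcal M\rho_N$ are weakly relatively compact whenever $\|\rho_N\|_*$ is bounded.

**Theorem 5.1.** *Suppose that, along a sequence $N\to\infty$, $\|\rho_N\|_*\le C$ and $\mathcal M\rho_N\to m$ weakly. Then, for every $t>0$,*
$$
\mathcal MP_t\rho_N\to m\bar P_t\ \text{ weakly},\qquad\|P_t\rho_N\|_1\to\|m\bar P_t\|_{TV}.
$$

*Proof.* By truncation we may assume that the four positive parts have Schwartz kernels. The error estimates below are applied to each of them.

*STEP 1: weak convergence.* Let $\beta=\epsilon^{-2}\mathcal GX$. By (2.4), $|\beta|\le Cf^{3/2}$. On $\{f+|y|\le R\}$ one has, uniformly,
$$
\epsilon q=X+o(1),\qquad\epsilon u=-X/\theta+o(1),\qquad\epsilon^{-2}n/J=X^2/\theta^2+o(1),
$$
the last by (2.1). Thus $\beta=-\nu\Psi'(X)+o(1)$ on this set. Direct computation gives
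$$
\mathcal C(\xi)=2\nu+\frac{\nu\lambda}{\lambda_c}\Big(\frac{uv}{\alpha J}-\sigma\Big)=\nu+O(\epsilon^2f).
$$
Therefore
$$
\epsilon^{-2}\mathcal G\phi(X)=\beta\phi'(X)+\big(\nu+O(\epsilon^2f)\big)\phi''(X). \tag{5.1}
$$
For $\phi\in C_c^\infty$, the difference between (5.1) and $(\bar{\mathcal G}\phi)(X)$ is bounded by $Cf^{3/2}$, and it tends to zero on each set $\{f+|y|\le R\}$. By (3.6) and (3.7), the functions $t\mapsto\langle\phi(X)\rangle_t$ are equi-Lipschitz and
$$
\langle\phi(X)\rangle_t-\langle\phi(X)\rangle_0-\int_0^t\langle(\bar{\mathcal G}\phi)(X)\rangle_{t'}\,dt'\to0 .
$$
For each positive part, every limit point is thus a weakly continuous curve of positive measures of constant mass solving the forward equation of (2.5). The martingale problem for $(\bar{\mathcal G},C_c^\infty)$ is well posed, so such a curve is determined by its initial value [11, Chapter 4, Section 9]. This proves the first claim. It also gives $\liminf\|P_t\rho_N\|_1\ge\|m\bar P_t\|_{TV}$.

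*STEP 2: the upper bound.* Fix $\tau$ large and $0<\Delta<t$. Let $\|B\|\le1$ and $\phi(x)=\varphi_B(x/\epsilon)$. By (3.6), (3.7) and Theorem 4.1, uniformly in $B$,
$$
|\operatorname{tr}BP_t\rho_N-\langle\phi(X)\rangle_{t-\tau\epsilon^2}|\le C\tau^{-1/2}+o(1).
$$
Let $\phi_s=e^{s\nu\partial_x^2}\phi$. From $|\phi|\le1$ and $|\phi'|\le C/\epsilon$ we get
$$
|\phi_s'|\le Cs^{-1/2},\qquad|\phi_s''|\le C\epsilon^{-1}s^{-1/2}.
$$
By (5.1) and (3.6), the derivative of $s\mapsto\langle\phi_s(X)\rangle_{t-\tau\epsilon^2-s}$ is at most $Cs^{-1/2}$ in modulus. Hence
$$
|\operatorname{tr}BP_t\rho_N|\le|\langle\phi_{\Delta-\tau\epsilon^2}(X)\rangle_{t-\Delta}|+C\sqrt\Delta+C\tau^{-1/2}+o(1).
$$
The functions $\phi_{\Delta-\tau\epsilon^2}$ are bounded by $1$ and equi-Lipschitz, and weak convergence is uniform on such a family. Taking the supremum over $B$ and using Step 1,
$$
\limsup_N\|P_t\rho_N\|_1\le\|m\bar P_{t-\Delta}\|_{TV}+C\sqrt\Delta+C\tau^{-1/2}.
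$$
Let $\tau\to\infty$ and $\Delta\to0$. The proof is complete because $t\mapsto m\bar P_t$ is continuous in total variation for $t>0$. Indeed, ultracontractivity and self-adjointness make it locally Lipschitz, uniformly in $\|m\|_{TV}\le1$. ∎

## 6 Proof of Theorem 2.1

For $x\in\mathbb R$, let $\rho_{N,x}$ be the product of the cavity coherent state at $(q,p)=\epsilon^{-1}(x,\alpha x)$ with the atomic state $\hat n=0$. Then $\|\rho_{N,x}\|_*\le C_x$ and $\mathcal M\rho_{N,x}\to\delta_x$.

*STEP 1: the spectrum.* The two norms in (3.8) are used as in the perturbation theory of Keller and Liverani [14]. Operator norms refer to $\mathcal B_N$.

Let $l_k(\rho)=\int\psi_k\,d\mathcal M\rho$ for $0\le k\le K$. Choose $x_0,\dots,x_K$ with $\det(\psi_k(x_i))\ne0$. Linear combinations of the $\rho_{N,x_i}$ give bounded elements $\varrho_k\in\mathcal B_N$ with $l_i(\varrho_k)=\delta_{ik}$. Then $\Pi=\sum_k\varrho_kl_k$ is a projection, bounded uniformly in $N$. We claim that for fixed $t\ge2$
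$$
\|l_kP_t-e^{-\gamma_kt}l_k\|\to0,\qquad\limsup_N\|P_t(1-\Pi)\|\le Ce^{-\gamma_{K+1}t}, \tag{6.1}
$$
with $C$ independent of $t$.

By compactness it suffices to test both statements on bounded sequences with $\mathcal M\rho_N\to m$. The first is then contained in Theorem 5.1. For the second, take $\rho_N\in\ker\Pi$. The density of $m\bar P_1$ is bounded by $C\|m\|_{TV}$ and is orthogonal to $\psi_0,\dots,\psi_K$. By (3.8) and Theorem 5.1,
$$
\limsup_N\|P_t\rho_N\|_*\le C\|m\bar P_{t-1}\|_{TV}\le Ce^{-\gamma_{K+1}t}\|m\|_{TV}.
$$
This proves (6.1).

Fix $t$ so large that $\|(1-\Pi)P_t(1-\Pi)\|\le\frac12e^{-\gamma t}$ for large $N$. By (6.1), $P_t$ differs by $o(1)$ in norm from
$$
\tilde P=\sum_ke^{-\gamma_kt}\varrho_kl_k+(1-\Pi)P_t .
$$
This operator is uniformly bounded and block triangular. Its diagonal blocks are $\operatorname{diag}(e^{-\gamma_kt})$ and $(1-\Pi)P_t(1-\Pi)$. Its resolvent is therefore bounded, uniformly in $N$, outside the open disc of radius $e^{-\gamma t}$ and any fixed small discs around the points $e^{-\gamma_kt}$. By the Neumann series the same holds for $P_t$. Each small disc then contains exactly one eigenvalue of $P_t$, with a uniformly bounded Riesz projection $\Pi_{k,N}$ of rank one.

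Cauchy's formula bounds $P_s(1-\sum_k\Pi_{k,N})$ by $Ce^{-\gamma s}$ for $s\in t\mathbb N$, and (3.8) extends this to all $s\ge0$. Each $\Pi_{k,N}$ commutes with the semigroup. The semigroup commutes with $\rho\mapsto\rho^*$ and the discs are symmetric about the real axis, so the range of $\Pi_{k,N}$ is spanned by a self-adjoint operator. On it $P_s$ acts as a real continuous multiplicative function, that is, as $e^{-\gamma_{k,N}s}$. Since the discs are arbitrarily small, $\gamma_{k,N}\to\gamma_k$. This proves (ii).

*STEP 2: the stationary state.* Trace preservation forces $\gamma_{0,N}=0$. By (ii), all states in $\mathcal B_N$ converge to a single state $\rho_N^{\rm st}$. By density and contractivity so do all other states, which gives uniqueness.

Start from $\rho_{N,0}$ and let $t\to\infty$ in (3.6) and (3.7). This shows that $\langle f^k\rangle\le C_k$ and $\langle|y|^2\rangle\le C$ in $\rho_N^{\rm st}$. By Theorem 5.1 every limit point of $\mathcal M\rho_N^{\rm st}$ is invariant for $\bar P_t$, hence equals $\pi$. Under the Husimi measure, $\epsilon(q,p)$ therefore converges, with all moments, to $(x,\alpha x)$ with $x\sim\pi$.

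The Husimi law of $q$ is the law of $\hat q$ convolved with a fixed Gaussian, which proves the claim for $\hat q$. The moments of $a^*a$ follow from (3.1) and $1+\alpha^2=\Omega/\omega$, and they determine the limit law. This proves (i).

*STEP 3: the mixing profile.* Theorem 5.1 applied to $\rho_{N,x}-\rho_N^{\rm st}$ gives the lower bound in (iii). For the upper bound, let $\operatorname{tr}\rho_Na^*a\le N$. Truncation at $N^2$ photons changes $\rho_N$ by $o(1)$ in trace norm and gives $\langle f^2\rangle_0\le CN^3$. Then (3.6) yields $\|P_s\rho_N\|_*\le C_s$ for fixed $s\in(0,t)$. Along a subsequence $\mathcal MP_s\rho_N$ converges to a probability $m$, and
$$
\|P_t\rho_N-\rho_N^{\rm st}\|_1\to\|m\bar P_{t-s}-\pi\|_{TV}\le d(t-s).
$$
Let $s\to0$; the function $d$ is continuous by the last remark in the proof of Theorem 5.1. ∎

## 7 Proof of Theorem 2.2

For $g=g_c$, apply Theorem 2.1(i) with $\mu=0$, where $\int x^2d\pi=\theta\,\Gamma(3/4)/\Gamma(1/4)$.

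Let $g\ne g_c$. Lemma 3.1 gives
$$
\mathcal G(1+q^2+p^2)^k\le C_{N,k}-c(1+q^2+p^2)^k .
$$
Hence stationary states exist and have all photon moments, and in them $\langle\mathcal GF\rangle=0$ for the functions of that lemma.

*STEP 1: concentration at the equilibria.* Repeat Step 1 of Proposition 3.2 with $\lambda$ in place of $\lambda_c$ in the flow and in the definition of $E$, and with
$$
w=q+\lambda u/\Omega,\qquad h=(\omega_0-\lambda^2\sigma/\Omega)u,\qquad I=hv .
$$
Now
$$
\dot E=-2\kappa\omega r^2,\quad\dot r=-\Omega w-2\kappa r,\quad\dot w=\omega r+\lambda\omega_0v/\Omega,\quad\dot v=-h-\lambda\sigma w .
$$
Also $|\dot h|\le C(|v|+|uqv|/J)\le C(|v|+|w|)$. So (3.3) holds again, and with it (3.5). Stationarity gives
$$
\langle r^2+w^2+v^2+h^2\rangle\le C. \tag{7.1}
$$

*STEP 2: the unstable poles carry no mass.* On small fixed caps around $\sigma=\pm1$, the integrand of (7.1) dominates $c|z|^2$. Along a subsequence, the laws of $(q,p,u,v)$ restricted to these caps converge weakly to finite measures $m_\pm$ with finite second moments. They satisfy $\int\mathcal G_\pm F\,dm_\pm=0$ for $F\in C_c^\infty$. A cut-off and dominated convergence extend this to quadratic $F$. Identity (3.2), which holds for every $\lambda>0$, then gives $m_-=0$.

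Let $g>g_c$. Along a further subsequence $\rho_N$ converges weak-$*$ to a trace class operator $\rho_\infty\ge0$ on $\mathcal F\otimes\mathcal F$. At fixed $(u,v)$ with $\sigma>0$, the spin coherent projections converge in norm to the bosonic ones, and $(N+1)ds/4\pi\to du\,dv/2\pi$. So $m_+$ is the Husimi measure of $\rho_\infty$.

The matrix of $\mathcal D_+$ has determinant $4\omega\omega_0(g_c^2-g^2)<0$. Hence there is a real linear form $\ell\ne0$ with $\mathcal D_+\ell=\varkappa\ell$ and $\varkappa>0$. With $L_0$ now taken at coupling $2g$ and $\hat\ell=T_0(\ell)$,
$$
0=\int\mathcal G_+\ell^2\,dm_+=\operatorname{tr}\rho_\infty L_0^*(\hat\ell^2)\ge2\varkappa\operatorname{tr}\rho_\infty\hat\ell^2 .
$$
The inequality holds because $L_0^*(\hat\ell^2)-2\varkappa\hat\ell^2=\kappa((\partial_q\ell)^2+(\partial_p\ell)^2)$. A nonzero quadrature has no kernel, so $\rho_\infty=0$ and $m_+=0$.

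*STEP 3: the case $g>g_c$.* By (7.1), $(r,w,v,h)/\sqrt N\to0$ in $L^2$. The poles being excluded, $\sigma\to g_c^2/g^2$ and $u^2/N\to\frac12(1-g_c^4/g^4)$ in probability and boundedly. Therefore
$$
\operatorname{tr}\rho_Na^*a=\frac{\Omega}{2\omega}\,\frac{\lambda^2}{\Omega^2}\langle u^2\rangle+o(N),
$$
which is the stated value.

*STEP 4: the case $g<g_c$.* Here $D\asymp|z|^2$, and $V\asymp q^2+p^2+n$ for small $\delta$. By (7.1) and Step 2, $m_+$ is a probability and the mass of $\{\sigma<0\}$ tends to zero.

Let $\phi$ be smooth and convex, with $\phi=0$ on $[0,R]$, $\phi'=1$ on $[2R,\infty)$ and $\phi''\le2/R$. The identity $\langle\mathcal G\phi(V)\rangle=0$ and (3.5) give
$$
\langle|z|^2\mathbf 1_{V\ge2R}\rangle\le C\langle\mathbf 1_{V\ge R}\rangle\le C/R+o(1),
$$
where $V\le C|z|^2$ on $\{\sigma\ge0\}$ was used. Thus the second moments converge to those of $m_+$. By (3.1) and (8.2) below, the photon number tends to the stated value. ∎

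## 8 Appendix

### 8.1 Quadratic forms at the poles

Fix $\lambda>0$ and $\sigma=\pm1$. The operator $\mathcal G_\pm$ acts on the quadratic monomials as follows:
$$
\begin{aligned}
q^2&\mapsto2\omega qr+2\kappa,\\
u^2&\mapsto2\omega_0uv,\\
v^2&\mapsto-2\omega_0uv-2\sigma\lambda qv,\\
qu&\mapsto\omega ru+\omega_0qv,\\
r^2&\mapsto-2\Omega qr-4\kappa r^2-2\lambda ru+2\alpha\Omega,\\
rv&\mapsto-\Omega qv-2\kappa rv-\lambda uv-\omega_0ru-\sigma\lambda(qr+\alpha/2),\\
qr&\mapsto\omega r^2-\Omega q^2-\lambda qu-2\kappa(qr+\alpha),\\
qv&\mapsto\omega rv-\omega_0qu-\sigma\lambda(q^2-1/2),\\
ru&\mapsto-\Omega qu-2\kappa ru+\omega_0rv-\lambda(u^2-1/2),\\
uv&\mapsto\omega_0(v^2-u^2)-\sigma\lambda qu .
\end{aligned}
$$
Write $F\equiv F'$ if $F-F'$ is the image of a quadratic form. The first six lines give
$$
qr\equiv-\alpha,\qquad uv\equiv qv\equiv ru\equiv0,\qquad r^2\equiv\frac\Omega\omega,\qquad rv\equiv\frac{\sigma\lambda}{4\omega}.
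$$
The next two become $\Omega q^2+\lambda qu\equiv\Omega$ and $\sigma\lambda q^2+\omega_0qu\equiv\frac34\sigma\lambda$. Hence
$$
(\lambda_c^2-\sigma\lambda^2)(q^2-1)\equiv\frac{\sigma\lambda^2}4,\qquad(\sigma\lambda^2-\lambda_c^2)\,qu\equiv\frac{\sigma\lambda\Omega}4 .
$$
Eliminating $u^2$ from the last two lines then yields
$$
v^2\equiv\frac12+\sigma\Big(\frac{\Omega}{4\omega_0}+\frac{\omega_0}{4\omega}\Big). \tag{8.1}
$$
For $\sigma=-1$ this is (3.2), with
$$
c_0=\frac\Omega{4\omega_0}+\frac{\omega_0}{4\omega}-\frac12\ge\frac12\Big(\sqrt{\Omega/\omega}-1\Big)>0 .
$$
For $\sigma=1$ and $\lambda\ne\lambda_c$, the relation $p=r+\alpha q$ gives
$$
\frac{q^2+p^2}2-1\equiv\frac{\Omega}{2\omega}(q^2-1)\equiv\frac\Omega{8\omega}\,\frac{\lambda^2}{\lambda_c^2-\lambda^2}. \tag{8.2}
$$
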